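# Royal interpolation by rational Γ-inner functions of minimal degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agler, Lykova and Young characterized when $n$ simple royal nodes and royal values belong to a rational $\Gamma$-inner function of degree $n$. We treat the problem without restricting the degree, and allow nodes of any multiplicity in the closed disc. For $n\ge2$, a positive definite Pick matrix always gives a solution of degree at most $2n-2$, and this bound is sharp. We give an exact formula for the minimal degree and determine which minimal degrees occur on open sets of interior data. In degree $n$, we show that the nonlinear conditions in the known criterion are redundant, and that the solution is unique except in one explicit case.

## 1. Introduction

Let $\mathbb D$ be the open unit disc, $\mathbb T$ its boundary, and $\Gamma=\{(z+w,zw):|z|,|w|\le1\}$. A rational map $h=(s,p):\mathbb D\to\Gamma$ is *$\Gamma$-inner* if it maps $\mathbb T$ into $\{(z+w,zw):|z|=|w|=1\}$. Its *degree* is the degree of the Blaschke product $p$.

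We call $h$ *non-royal* if $s^2-4p$ is not identically zero. Its *royal nodes* are then the zeros of $s^2-4p$ in $\overline{\mathbb D}$, where zeros on $\mathbb T$ count with half their order. There are exactly $\deg h$ of them [2].

### 1.1. Known results

Take distinct $\sigma_1,\dots,\sigma_n\in\overline{\mathbb D}$. For $\sigma_j\in\mathbb D$ take $\eta_j\in\mathbb D$, and for $\sigma_j\in\mathbb T$ take $\eta_j\in\mathbb T$ and $\rho_j>0$. The royal interpolation problem asks for a non-royal rational $\Gamma$-inner function with $h(\sigma_j)=(-2\eta_j,\eta_j^2)$ for all $j$, and $\sigma_jp'(\sigma_j)/p(\sigma_j)=2\rho_j$ at boundary nodes.

The Pick matrix $M$ has entries $(1-\bar\eta_k\eta_j)/(1-\bar\sigma_k\sigma_j)$, with diagonal entry $\rho_j$ at boundary nodes. The corresponding scalar problem is solvable by a Blaschke product of degree $n$ exactly when $M>0$. Its solutions are then parametrized as $(a\zeta+b)/(c\zeta+d)$, with $\zeta$ in a cofinite subset of $\mathbb T$. Here $a,b,c,d$ are polynomials of degree at most $n$, normalized so that $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is the identity at one point of $\mathbb T$.

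**Theorem (Agler–Lykova–Young [1, Theorem 1.5]).** *There is a solution of degree $n$ if and only if $M>0$ and there are $s_0,p_0\in\mathbb C$ with*
$$|s_0|<2,\qquad |p_0|=1,\qquad s_0=\bar s_0p_0,\qquad s_0a-2b+2p_0c-s_0d=0 .$$

To my knowledge this is the best previous result on the problem. Alshammari and Lykova [5] proved an analogue for the tetrablock, also for simple nodes and degree $n$. Recent work [11, 12] constructs inner interpolants for other related domains. If the degree is unrestricted, two distinct scalar solutions $\varphi_1,\varphi_2$ give the elementary solution $(-\varphi_1-\varphi_2,\varphi_1\varphi_2)$, of degree $2n$.

### 1.2. Data with multiplicities

A *datum of order $n\geq1$* consists of distinct nodes $\sigma_j\in\overline{\mathbb D}$, multiplicities $m_j\ge1$ with sum $n$, and a function $\eta$ holomorphic near the nodes. We require $|\eta(\sigma_j)|<1$ at interior nodes, and $|\eta|=1$ on $\mathbb T$ near boundary nodes.

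Write $F\equiv G$ if $F-G$ vanishes to order at least $m_j$ at each interior node and at least $2m_j$ at each boundary node. A *solution* is a non-royal rational $\Gamma$-inner function with
$$h\equiv(-2\eta,\eta^2).\tag{1}$$
Let $\delta$ denote the least degree of a solution.

For *simple* nodes, meaning all $m_j=1$, this is the problem above: take $\eta=\eta_j(\lambda/\sigma_j)^{\rho_j}$ near a boundary node, and recall that $s^2-4p$ vanishes at least twice there. Every non-royal $h$ of degree $n$ solves a datum of order $n$, formed from its royal nodes and a suitable choice of $-s/2$ or $\sqrt p$ near each.

The kernel
$$\frac{1-\overline{\eta(\mu)}\eta(\lambda)}{1-\bar\mu\lambda}\tag{2}$$
is holomorphic in $(\bar\mu,\lambda)$ near every pair of nodes. The *Pick matrix* $M$ has, in row $(k,\nu')$ and column $(j,\nu)$, the coefficient of $(\bar\mu-\bar\sigma_k)^{\nu'}(\lambda-\sigma_j)^\nu$ in (2), for $0\le\nu'<m_k$ and $0\le\nu<m_j$.

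For a scalar or column-valued function $F$, let $[F]$ be the matrix whose $n$ columns are its Taylor coefficients of orders $\nu<m_j$ at the nodes. Put $e=[1]$ and $y=[\eta]$. Let $J$ be the Jordan matrix defined by $[\lambda F]=[F]J$.

### 1.3. New results

**Theorem A (existence).** *A datum of order $n$ has a solution if and only if $M>0$. In that case*
$$n\le\delta\le\max(1,2n-2).$$
*If moreover all nodes lie in $\mathbb D$, then for every $N\ge\max(1,2n-2)$ there is a solution of degree $N$ whose remaining $N-n$ royal nodes are arbitrarily prescribed in $\mathbb D$.*

**Theorem B (the minimal degree).** *Let $M>0$. Then $\delta$ is the least $r$ for which there is $X\in\mathbb C^{r\times n}$ such that:*

- *(X1) $X^*X=M$;*
- *(X2) $X^TXJ$ is symmetric;*
- *(X3) for each node $\sigma\in\mathbb T$ and all $\alpha,\beta\in\ker e\cap\ker y$, the equation $XJ\alpha+\overline{X\beta}=\sigma(X\alpha+\overline{XJ\beta})$ holds only if both sides vanish.*

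*In particular, for simple interior nodes, $\delta$ depends only on $M$:*
$$\delta=\min\{r:\ M=X^*X\text{ for some }X\in\mathbb C^{r\times n}\text{ with }X^TX\text{ diagonal}\}.$$

For a polynomial $P$ of degree at most $N$, put $P^\sim(\lambda)=\lambda^N\overline{P(1/\bar\lambda)}$. A *pair of order $N$* is a pair $(D,E)$ of such polynomials with $E=E^\sim$. Consider the homogeneous real-linear system
$$E\equiv\eta D,\qquad D^\sim\equiv\eta^2D.\tag{3}$$
Call a datum *flat* if $[\eta]=[\eta_0]$ for a constant $\eta_0$. For simple nodes this means that all the $\eta_j$ are equal.

**Theorem C (degree $n$).** *Let $M>0$. The following are equivalent:*

1. *There is a solution of degree $n$.*
2. *Some nonzero pair of order $n$ satisfies (3).*

*For simple nodes they are also equivalent to each of:*

3. *The polynomials $a,b,c,d$ are linearly dependent.*
4. *$\overline M=\Delta M^{-1}\overline\Delta$ for some diagonal matrix $\Delta$.*

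*If the datum is not flat, there is at most one solution of degree $n$, and it equals $(-2E/D,D^\sim/D)$ for any pair as in condition 2. If the datum is flat, there are infinitely many.*

Thus every condition on $s_0,p_0$ in [1] can be dropped: any nontrivial linear relation among $a,b,c,d$ suffices.

**Theorem D (sharpness).** *Let $n\ge2$, and let $\mathcal D_n\subset\mathbb D^n\times\mathbb D^n$ be the open set of data with simple interior nodes and $M>0$. The values of $\delta$ on $\mathcal D_n$ are exactly $n,n+1,\dots,2n-2$. The set $\{\delta=N\}$ has nonempty interior if and only if*
$$\frac{4n-2}{3}\le N\le 2n-2 .$$
*Otherwise it has measure zero.*

So the problem of [1] is solvable whenever $M>0$ and $n\le2$. For $n\ge3$, it has a solution of degree $n$ only on a null subset of $\mathcal D_n$.

**Sources of the methods.** The reduction of mixed interpolation problems to moment problems is known; see [8]. Borsuk's theorem was applied to Blaschke products in [9], and the last part of Theorem A is in the spirit of Georgiou's assignment of spectral zeros [10]. Lifting $h$ to a $2\times2$ Schur function is used in [3]. Condition (X3) plays the role of Sarason's minimal positivity [14]. For the link between conjugations and conditions like condition 4, see [13].

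## 2. Preliminaries

### 2.1. Pairs

For a pair of order $N$, put $R=DD^\sim-E^2$. On $\mathbb T$ we have $\lambda^{-N}R=|D|^2-|E|^2$. The following two facts come from [2, Proposition 2.2 and §4], with $E$ rescaled.

**(P1)** The rational $\Gamma$-inner functions of degree $N$ are exactly the maps $h=(-2E/D,D^\sim/D)$, where $(D,E)$ has order $N$, $|E|\le|D|$ on $\mathbb T$, and $D$ has no zeros in $\overline{\mathbb D}$. We say that the pair *represents* $h$. If $D$ is only zero-free in $\mathbb D$, then $h$ is $\Gamma$-inner of degree at most $N$.

**(P2)** If the pair represents a non-royal $h$, then $R=GG^\sim$, where $G$ has degree $N$ and its zeros are the royal nodes, with multiplicity.

For a representing pair, (1) is equivalent to (3). We also use two elementary observations.

**(P3)** After real rescaling, any sequence of representing pairs of order $N$ has a subsequence converging to a pair with $|E|\le|D|$ on $\mathbb T$ and $D$ zero-free in $\mathbb D$. This follows from compactness and Hurwitz's theorem.

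**(P4)** If $M>0$, no Blaschke product $\varphi$ of degree less than $n$ satisfies $\varphi\equiv\eta$, since its kernel (2) has rank $\deg\varphi$. A rational $\Gamma$-inner function with $s^2=4p$ has the form $(-2\varphi,\varphi^2)$. Hence every rational $\Gamma$-inner function of degree less than $2n$ satisfying (1) is non-royal.

### 2.2. Half-plane coordinates

Let $\mathbb H$ be the upper half-plane, and write $F^\#(z)=\overline{F(\bar z)}$. After rotating the source and target, assume that $1$ is neither a node nor a value $\eta(\sigma_j)$. Put
$$\lambda=\frac{z-i}{z+i},\qquad \eta(\lambda)=\frac{f(z)-i}{f(z)+i}.$$
Let $z_j$ correspond to $\sigma_j$, and set
$$\kappa=\prod_j(z-z_j)^{m_j},\qquad \Pi=\kappa\kappa^\#.$$
Then $\Pi$ is monic of degree $2n$ and nonnegative on $\mathbb R$. Extend $f$ by reflection to a neighbourhood of all zeros of $\Pi$. In the variable $z$, the symbol $\equiv$ means congruence modulo $\Pi$.

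Define a real functional on polynomials by
$$L(u)=\frac1{2\pi i}\oint\frac{f(t)u(t)}{\Pi(t)}\,dt,$$
integrating around the zeros of $\Pi$. Write $L>0$ if $L(u^2)>0$ for all nonzero real $u$ of degree less than $n$.

**Lemma 1.** *$M>0$ if and only if $L>0$.*

*Proof.* Let $z'$ correspond to $\mu$, and put $g=(z+i)/(f+i)$. The kernel (2) is $\overline{g(z')}g(z)$ times
$$\frac{f(z)-f(\bar z')}{z-\bar z'}=\frac1{2\pi i}\oint\frac{f(t)\,dt}{(t-z)(t-\bar z')}.\tag{4}$$
The relevant Taylor coefficients of (4) are $L(u_{k\nu'}^\#u_{j\nu})$, where $u_{j\nu}=\kappa/(t-z_j)^{\nu+1}$. These polynomials form a basis of the polynomials of degree less than $n$. Changing the variable and multiplying by the nonvanishing $g$ change the coefficient matrix by an invertible congruence. ∎

The proof also shows that $M$ depends only on $f$ modulo $\Pi$. From now on, we replace $f$ by its Hermite interpolant, a real polynomial of degree less than $2n$.

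By a *Pick function* we mean a real rational function with nonnegative imaginary part on $\mathbb H$. These are exactly the functions
$$\phi(z)=\alpha+\beta z+\sum_l\frac{c_l}{t_l-z},\qquad \alpha,t_l\in\mathbb R,\quad\beta\ge0,\quad c_l>0.\tag{5}$$
Their Cayley transforms are Blaschke products of the same degree.

For $\deg P\le N$, put $\hat P(z)=(z+i)^NP(\lambda)$. This turns $\sim$ into $\#$, and the coefficient of $z^N$ in $\hat P$ is $P(1)$. To a pair associate
$$A=\hat D+\hat D^\#-2\hat E,\quad B=i(\hat D-\hat D^\#),\quad C=-\hat D-\hat D^\#-2\hat E,\qquad Y=\begin{pmatrix}B&C\\A&B\end{pmatrix}.$$
This is a real-linear bijection from pairs of order $N$ onto real polynomial matrices of degree at most $N$ with equal diagonal entries. We have $\det Y=4(\hat D\hat D^\#-\hat E^2)$. With $\xi=(w-i)/(w+i)$,
$$(w+i)^2(\hat D\xi^2-2\hat E\xi+\hat D^\#)=Aw^2-2Bw+C.\tag{6}$$

System (3) says that the quadratic in $\xi$ is congruent to a multiple of $(\xi-\eta)^2$. Equivalently, the quadratic in $w$ is congruent to a multiple of $(w-f)^2$. Thus (3) is equivalent to
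$$(1,-f)\,Y\equiv0.\tag{7}$$

A real $2\times2$ polynomial matrix with determinant not identically zero is *Nevanlinna* if its Möbius transformation maps $\mathbb H$ into $\mathbb H$ at every $z\in\mathbb H$ where the matrix is invertible. It is *reduced* if its entries have no common zero in $\mathbb C$.

**Lemma 2.** *A pair of order $N$ represents a non-royal function if and only if $Y$ is a reduced Nevanlinna matrix of degree $N$.*

*Proof.* The matrix $Y$ is reduced of degree $N$ exactly when $D,D^\sim,E$ have no common zero in $\overline{\mathbb D}$. Polarizing (6) shows that the Möbius map $v\mapsto(Bv+C)/(Av+B)$ becomes, in disc coordinates,
$$\zeta\longmapsto\frac{E+D^\sim\zeta}{D+E\zeta},\qquad \zeta=-\frac{v-i}{v+i}.$$

Suppose the pair represents a non-royal function. Then $|E|\le|D|$ on $\overline{\mathbb D}$, so the denominator has no zeros there when $|\zeta|<1$. On $\mathbb T$,
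$$|D+E\zeta|^2-|E+D^\sim\zeta|^2=(|D|^2-|E|^2)(1-|\zeta|^2)\ge0.$$
The maximum principle in $\lambda$ and the open mapping theorem in $\zeta$ show that $Y$ is Nevanlinna.

Conversely, if $Y$ is Nevanlinna, the denominator does not vanish for $\lambda,\zeta\in\mathbb D$ with $R(\lambda)\ne0$. Hence $|E|\le|D|$ on $\overline{\mathbb D}$. Since the quotient is bounded by one, also $|D^\sim|\le3|D|$ there. A zero of $D$ in $\overline{\mathbb D}$ would therefore be a common zero. ∎

**Lemma 3.** *If there is a solution of degree $N$, then $N\ge n$ and $M>0$.*

*Proof.* By (7), $\Pi$ divides $\det Y$, so $N\ge n$.

For all but finitely many real $v$, the Pick function $\phi=(Bv+C)/(Av+B)$ has degree $N$. Indeed, cancellation can occur only at infinity or at a zero of $\det Y$, and each such point excludes at most one $v$. By (7), $\phi$ then has no pole at a zero of $\Pi$, and $\phi\equiv f$.

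Write $\phi$ as in (5). For $u=u_{n-1}z^{n-1}+\dots+u_0$ real, the residue theorem gives
$$L(u^2)=\beta u_{n-1}^2+\sum_l\frac{c_l\,u(t_l)^2}{\Pi(t_l)}.$$
There are $N\ge n$ distinct poles, counting infinity. So this is positive unless $u=0$. ∎

**Lemma 4.** *If $L>0$, there is a reduced Nevanlinna matrix $\Theta$ of degree $n$, with invertible leading coefficient, such that:*

*(a) $(1,-f)\Theta\equiv0$ and $\det\Theta=\gamma\Pi$ with $\gamma>0$.*

*(b) Every polynomial column $V$ with $(1,-f)V\equiv0$ equals $\Theta W$ for a polynomial column $W$ with $\deg W\le\deg V-n$.*

*(c) There are infinitely many Pick functions $\phi\equiv f$ of degree $n$.*

*Proof.* Let $q_{n-1},q_n$ be the monic orthogonal polynomials of $L$. Divide $fq_k=\Pi\tilde q_k+r_k$, with $\deg r_k<2n$. At infinity,
$$\frac{r_k}{\Pi}=\sum_{l\ge0}L(t^lq_k)\,z^{-l-1}.$$
Thus $\deg r_n<n$ and $r_{n-1}=\gamma z^n+\cdots$, where $\gamma=L(q_{n-1}^2)>0$. Put
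$$\Theta=\begin{pmatrix}r_{n-1}&r_n\\q_{n-1}&q_n\end{pmatrix}.$$
Its leading coefficient is $\operatorname{diag}(\gamma,1)$, and $(1,-f)\Theta\equiv0$. This gives (a). For (b), take $W=\operatorname{adj}(\Theta)V/(\gamma\Pi)$; the numerator is divisible by $\Pi$.

The $\tilde q_k$ are the polynomials of the second kind. We use the following classical facts about Gaussian quadrature [4, Chapter 1]. The polynomials $q_{n-1},q_n$ are coprime. For real $v$, the polynomial $q_n+vq_{n-1}$ has $n$ simple real zeros $t_l$, at which $(\tilde q_n+v\tilde q_{n-1})/(q_n+vq_{n-1})$ has positive residues $c_l$.

Hence $\Theta$ is reduced, and its Möbius action satisfies
$$\Theta(z)(v)=f(z)-\Pi(z)\sum_l\frac{c_l}{z-t_l}.$$
This function is bounded at infinity and has residues $-\Pi(t_l)c_l\le0$. It is therefore a Pick function. For all but finitely many $v$, no $t_l$ is a zero of $\Pi$, which gives (c).

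Finally, let $z\in\mathbb H$ with $\Pi(z)\ne0$, and let $w\in-\mathbb H$. By the preceding paragraph, $\Theta(z)^{-1}(w)\notin\mathbb R\cup\{\infty\}$. The set of these $(z,w)$ is connected, and $\Theta(z)^{-1}(w)\to w/\gamma$ as $z\to\infty$. So $\Theta(z)^{-1}$ maps $-\mathbb H$ into itself. Consequently $\Theta(z)$ maps $\mathbb H$ into itself. ∎

## 3. Solutions of degree $n$

We prove Theorem C, apart from condition 4, which is treated in §5.

**Flat data.** Put $\beta=-2\eta_0/(1+|\eta_0|^2)$, so that $|\beta|\le1$. The datum $\eta^2$ has Pick matrix $(1+|\eta_0|^2)M>0$. By Lemma 4(c), infinitely many Blaschke products $p$ of degree $n$ satisfy $p\equiv\eta^2$. Also
$$\beta+\bar\beta\eta^2+2\eta=\frac{2(\eta-\eta_0)(1-\bar\eta_0\eta)}{1+|\eta_0|^2}\equiv0,$$
because at a boundary node both factors vanish to order at least $m_j$. Each map $(\beta+\bar\beta p,p)$ is non-royal and $\Gamma$-inner, and hence is a solution of degree $n$.

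**Non-flat data.** Let $\mathcal K$ be the space of constant real matrices $K$ for which $\Theta K$ has equal diagonal entries. By (7) and Lemma 4, the pairs of order $n$ satisfying (3) correspond to the matrices $\Theta K$ with $K\in\mathcal K$.

*No $K\in\mathcal K$ has negative determinant.* Otherwise $\Theta K\operatorname{diag}(-1,1)$ would be a reduced Nevanlinna matrix of degree $n$ and trace zero. Its Möbius transformations are involutions, so they map $\mathbb H$ onto $\mathbb H$. The ratios of its entries are therefore real on an open subset of $\mathbb C$, and hence constant. This is impossible for a reduced matrix of positive degree.

*The complexification of $\mathcal K$ contains no matrix of rank one.* Suppose it contains $uv^T$. Equality of the diagonal entries gives $\Theta u=g\,(v_2,v_1)^T$ for a polynomial $g$ of degree $n$. Thus $g(v_2-fv_1)\equiv0$, which forces $v_1\ne0$. Put $w_0=v_2/v_1$. After conjugating if necessary, $\operatorname{Im}w_0\ge0$.

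Take a Pick function $\phi\equiv f$ of degree $n$. Then $\phi-w_0$ vanishes modulo $\Pi_1=\Pi/\gcd(\Pi,g)$, and $\deg\Pi_1\ge n$. If $w_0\in\mathbb H$, all zeros of $\phi-w_0$ lie in $\mathbb H$. If $w_0$ is real, they are all real and simple. In either case $\Pi_1$ divides $\kappa$, so $\Pi_1=\kappa$. This says that the datum is flat, a contradiction.

A quadratic form on a complex space of dimension at least two has a nontrivial zero. Hence $\dim\mathcal K\le1$, and any nonzero $K\in\mathcal K$ has $\det K>0$. For such $K$, the matrix $\Theta K$ is reduced and Nevanlinna of degree $n$. By Lemma 2 it gives a solution. This proves the equivalence of conditions 1 and 2, together with uniqueness and the formula.

**Condition 3.** For any datum with $M>0$, the entries of a matrix in $\mathcal K$ are, up to signs, the coefficients of a linear relation among the entries of $\Theta$. So $\mathcal K\ne0$ exactly when those entries are linearly dependent.

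For infinitely many $\zeta$, the Cayley transform of $(a\zeta+b)/(c\zeta+d)$ is congruent to $f$. By Lemma 4(b),
$$\begin{pmatrix}i&i\\-1&1\end{pmatrix}\begin{pmatrix}\hat a&\hat b\\\hat c&\hat d\end{pmatrix}=\Theta K_0$$
for a constant matrix $K_0$. It is invertible by the normalization of $a,b,c,d$. Thus $\hat a,\hat b,\hat c,\hat d$ span the same space as the entries of $\Theta$, and conditions 2 and 3 are equivalent. ∎

## 4. Proof of Theorem A

Necessity and the bound $\delta\ge n$ are Lemma 3. Assume $M>0$.

### 4.1. Interior nodes

Fix $N\ge\max(1,2n-2)$ and $\tau_1,\dots,\tau_{N-n}\in\mathbb D$. Put
$$G=\prod_j(\lambda-\sigma_j)^{m_j}\prod_l(\lambda-\tau_l).$$
Let $\mathcal E$ consist of the polynomials $(1+\lambda)^{N-2n+2}E_0$, where $\deg E_0\le2n-2$ and $E_0(\lambda)=\lambda^{2n-2}\overline{E_0(1/\bar\lambda)}$. This real vector space has dimension $2n-1$. Its members satisfy $E=E^\sim$, and each nonzero member has at most $n-1$ zeros in $\mathbb D$. Give $\mathcal E$ a Euclidean norm.

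For $\|E\|\le1$, the Fejér–Riesz theorem gives a unique polynomial $D_E$ of degree at most $N$, zero-free in $\mathbb D$, such that $D_E(0)>0$ and
$$|D_E|^2=|E|^2+(1-\|E\|)|G|^2\quad\text{on }\mathbb T.$$
We have $D_{-E}=D_E$. Compactness, Hurwitz's theorem and uniqueness show that $D_E$ is continuous in $E$.

The boundary $\Sigma$ of $\{\|E\|\le1\}\times\overline{\mathbb D}$ is a centrally symmetric sphere of dimension $2n$. The map
$$\Sigma\to\mathbb C^n,\qquad (E,\omega)\mapsto[E-\omega\eta D_E]$$
is continuous and odd. By the Borsuk–Ulam theorem, it has a zero $(E,\omega)$.

Suppose $\|E\|=1$. Then $E/D_E$ is a Blaschke product of degree at most $n-1$, and it is congruent to $\omega\eta$. But the Pick matrix of $\omega\eta$ is
$$|\omega|^2M+(1-|\omega|^2)M_0>0,$$
where $M_0>0$ is the coefficient matrix of $1/(1-\bar\mu\lambda)$. This contradicts (P4).

Hence $\|E\|<1$ and $|\omega|=1$. With $D=\omega D_E$, the pair $(D,E)$ represents a function of degree $N$, and $R=(1-\|E\|)GG^\sim$. Its royal nodes are therefore the zeros of $G$. Since $E/D\equiv\eta$ and $D^\sim/D=(E^2+R)/D^2\equiv\eta^2$, it is a solution.

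### 4.2. Arbitrary nodes

If $n=1$, the datum is flat and §3 applies. Let $n\ge2$ and $N=2n-2$.

Keep the polynomial $f$, and move each node $z_j$ to $z_j+i\varepsilon$. The resulting $\Pi_\varepsilon$ and $L_\varepsilon$ tend to $\Pi$ and $L$, so $L_\varepsilon>0$ for small $\varepsilon>0$. By (4), $f(z_j+i\varepsilon)\in\mathbb H$. We thus have interior data with positive definite Pick matrix.

Apply §4.1 with all $\tau_l=0$. We obtain reduced Nevanlinna matrices $Y_\varepsilon$ whose determinants are positive multiples of $\Pi_\varepsilon(z^2+1)^{n-2}$. Pass to a limit as in (P3). The limit pair has $D$ zero-free in $\mathbb D$, and its matrix $Y\ne0$ satisfies (7) and
$$\det Y=c_0\,\Pi\,(z^2+1)^{n-2},\qquad c_0\ge0.$$

*Case 1: $c_0>0$.* Then $\deg Y=N$. By Lemma 4, $Y=\Theta Z$, where $\det Z$ is a positive multiple of $(z^2+1)^{n-2}$. Since $\Theta$ is reduced, $Y(t)\ne0$ for all real $t$. A zero of $D$ on $\mathbb T$ would also be a zero of $D^\sim$ and $E$, so there is none. The pair represents a solution of degree $2n-2$.

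*Case 2: $c_0=0$.* Now $B^2=AC$. If $A=0$, then $B=0$, and (7) forces $C=0$. So $A\ne0$, and
$$(A,B,C)=g\,(Q^2,PQ,P^2)$$
with real polynomials $g,P,Q$, where $P,Q$ are coprime. Put $\phi=P/Q$. Then $\deg g+2\deg\phi\le2n-2$, and (7) gives $g(P-fQ)\equiv0$. If $\deg\phi=n-1$, then $g$ is constant, and the column $(P,Q)^T$ contradicts Lemma 4(b). Therefore
$$\deg\phi\le n-2.$$

The Pick functions $\phi_\varepsilon=B_\varepsilon/A_\varepsilon$ converge to $\phi$ away from the zeros of $A$. They are congruent to $f$ modulo $\Pi_\varepsilon$, since $Y_\varepsilon$ is reduced and satisfies (7) modulo $\Pi_\varepsilon$. Thus $(\phi_\varepsilon-f)/\Pi_\varepsilon$ vanishes at infinity and has only simple real poles, with negative residues. It is a Pick function. In the limit, both $\phi$ and $(\phi-f)/\Pi$ are Pick functions. By (5),
$$\phi\equiv f-f_1,\qquad f_1=\sum_{z_j\in\mathbb R}a_j\frac{\Pi}{z-z_j},\qquad a_j\ge0.$$

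The functional associated with $f+f_1$ is $u\mapsto L(u)+\sum a_ju(z_j)$, which is positive. By Lemma 4(c), there is a Pick function $\psi\equiv f+f_1$ of degree $n$. Every real zero of $\Pi$ is multiple, so $f_1^2\equiv0$. Hence
$$(w-\phi)(w-\psi)\equiv(w-f)^2.$$
The corresponding Blaschke products satisfy $(\xi-\varphi_1)(\xi-\varphi_2)\equiv(\xi-\eta)^2$. They have different degrees. Therefore $(-\varphi_1-\varphi_2,\varphi_1\varphi_2)$ is a non-royal solution of degree at most $2n-2$. ∎

## 5. Proof of Theorem B

For a unitary matrix $U=(U_{kl})$ on $\mathbb C^r\oplus\mathbb C^2$, put
$$S(\lambda)=U_{22}+\lambda U_{21}(I-\lambda U_{11})^{-1}U_{12},\qquad x(\lambda)=(I-\lambda U_{11})^{-1}U_{12}\tbinom10.$$
We use standard realization theory [6]. The function $S$ is rational inner, with $\deg\det S\le r$. Conversely, every rational inner $S$ has such a realization with $r=\deg\det S$. In that realization $U_{11}$ has spectral radius less than one. Any two realizations of that size are related by a unique unitary change of basis in $\mathbb C^r$.

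If $U$ is symmetric, so is $S$, and
$$h_S=(-2S_{21},-\det S)$$
is $\Gamma$-inner of degree at most $r$. Indeed, its coordinates are the trace and determinant of the inner function $-S\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

For $X\in\mathbb C^{r\times n}$, define
$$u=\begin{pmatrix}XJ\\e\\0\end{pmatrix},\qquad v=\begin{pmatrix}X\\0\\y\end{pmatrix},\qquad \mathcal U=\{u\alpha+\overline{v\beta}:\alpha,\beta\in\mathbb C^n\}.$$
If a symmetric unitary $U$ satisfies $Uu=v$, then also $U\bar v=\bar u$. Comparing components shows that (X3) is then equivalent to:

$(*)$ For each node $\sigma\in\mathbb T$, the space $\mathcal U$ contains no eigenvector of $U$ of the form $(\xi,0)$ with eigenvalue $\bar\sigma$.

**Lemma 5.** *Let $U$ be symmetric and unitary, with $Uu=v$ and with $I-\sigma_jU_{11}$ invertible for every $j$. Then $h_S$ satisfies (1) if and only if $X^*X=M$.*

*Proof.* The map $X\mapsto X-U_{11}XJ$ is invertible. So $Uu=v$ says precisely that
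$$X=[x],\qquad[S_{11}]=0,\qquad[S_{21}]=y.\tag{8}$$
Since $|S_{22}|=|S_{11}|$ on $\mathbb T$, we have $S_{11}S_{22}\equiv0$. Thus (1) holds exactly when $S_{21}-\eta$ vanishes to order at least $2m_j$ at every boundary node.

By unitarity, $M-X^*X$ is the coefficient matrix of the kernel
$$H=\frac{\overline{S_{11}(\mu)}S_{11}(\lambda)+\overline{S_{21}(\mu)}S_{21}(\lambda)-\overline{\eta(\mu)}\eta(\lambda)}{1-\bar\mu\lambda},$$
which is holomorphic in $(\bar\mu,\lambda)$ near every pair of nodes. By (8), all its blocks vanish except possibly the diagonal blocks at boundary nodes.

Fix such a node $\sigma$, of multiplicity $m$. Let $l\ge m$ be the order of $S_{21}-\eta$ there. Put $t=\bar\sigma\lambda-1$ and $t'=\sigma\bar\mu-1$. The lowest homogeneous part of the denominator is $-(t+t')$.

If $l\ge2m$, then $H$ vanishes to total order at least $2m-1$, so the block is zero.

If $l<2m$, the lowest homogeneous part of the numerator is $\gamma t^l+\bar\gamma t'^{\,l}$ for some $\gamma\ne0$. Its quotient by $t+t'$ contains every monomial of degree $l-1$ with a nonzero coefficient. As $l-1\le2m-2$, one of these monomials has both exponents less than $m$. So the block is nonzero. ∎

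**From a solution to a factorization.** Let $(D,E)$ represent a solution $h$ of degree $N$. Take $G$ from (P2), so that $[G]=0$. The matrix
$$S=\frac1D\begin{pmatrix}G&E\\E&-G^\sim\end{pmatrix}$$
is symmetric and inner, and $h_S=h$.

Take a unitary realization $U$ with $r=N$. Since $U^T$ also realizes $S$, we have $U^T=(W^*\oplus I)U(W\oplus I)$ for a unique unitary $W$. Transposing and using uniqueness gives $W=W^T$. By Takagi's factorization, $W=VV^T$ with $V$ unitary. Then $(V^*\oplus I)U(V\oplus I)$ is a symmetric realization, which we now call $U$.

Put $X=[x]$. Then (8) holds, so $Uu=v$. Lemma 5 gives (X1). The matrix $J^TX^TX=u^Tv=u^TUu$ is symmetric, which gives (X2). Finally $U_{11}$ has no unimodular eigenvalue, so $(*)$ holds, and hence so does (X3).

**From a factorization to a solution.** Let $X$ satisfy (X1)–(X3), with $r$ minimal. By the first part and Theorem A, $r\le\delta<2n$.

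Multiplying (2) by $1-\bar\mu\lambda$ gives $M-J^*MJ=e^*e-y^*y$. So (X1) and (X2) give
$$u^*u=v^*v,\qquad u^Tv=v^Tu.$$
The Hermitian inner product is therefore real on the real subspace $\mathcal L=\{u\alpha+\overline{v\alpha}:\alpha\in\mathbb C^n\}$, whose complex span is $\mathcal U$.

Extend an orthonormal real basis of $\mathcal L$ to the columns of a unitary matrix $V$. Then $U=\overline VV^*$ is symmetric and unitary, and it acts on $\mathcal L$ by complex conjugation. Taking the part that is complex-linear in $\alpha$ gives $Uu=v$.

Multiplying the added basis vectors by $e^{-i\theta/2}$ gives further such matrices $U_\theta$, for $0\le\theta<2\pi$. They equal $U$ on $\mathcal U$ and $e^{i\theta}U$ on $\mathcal U^\perp$.

Fix a boundary node $\sigma$. If $I-\sigma(U_\theta)_{11}$ is singular, unitarity gives an eigenvector $k_\theta=(\xi_\theta,0)$ of $U_\theta$ with eigenvalue $\bar\sigma$. By $(*)$, its component $k_\theta^\perp$ in $\mathcal U^\perp$ is nonzero. For two distinct such parameters, the identity
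$$\langle U_\theta k_\theta,U_{\theta'}k_{\theta'}\rangle=\langle k_\theta,k_{\theta'}\rangle$$
gives $\langle k_\theta^\perp,k_{\theta'}^\perp\rangle=0$. So there are only finitely many such parameters.

Choose $\theta$ outside these finite sets. By Lemma 5, the resulting $h_S$ satisfies (1). It has degree at most $r<2n$, so it is non-royal by (P4). Hence $\delta\le r$.

For simple nodes, $J$ is diagonal with distinct entries, and (X2) says that $X^TX$ is diagonal. ∎

**Condition 4 of Theorem C.** Let the nodes be simple. If $\delta=n$, Theorem B gives an invertible $X$ with $\Delta=X^TX$ diagonal. Then $\Delta M^{-1}\overline\Delta=X^T\overline X=\overline M$.

Conversely, suppose condition 4 holds, and put $Z=M^{1/2}$. The matrix $(Z^T)^{-1}\Delta Z^{-1}$ is symmetric and unitary, so it equals $V^TV$ for a unitary $V$. Then $X=VZ$ satisfies (X1) and (X2). If (X3) also holds, then $\delta=n$.

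If (X3) fails, the symmetric unitary $U$ constructed above has an eigenvector $(\xi,0)$ with eigenvalue $\bar\sigma_j$, for some boundary node $\sigma_j$. Eigenspaces of a symmetric unitary are closed under conjugation, so we may take $\xi$ real. From $Uu=v$ we get $\xi^TX=\bar\sigma_j\xi^TXJ$. Thus $\xi^T$ annihilates every column $X_k$ with $k\ne j$, as does $X_j^T$. Since $X$ is invertible, $X_j$ is a multiple of $\xi$.

It follows that $M_{jk}=0$, that is, $\eta_k=\eta_j$, for all $k\ne j$. The datum is flat, and $\delta=n$ by §3. ∎

## 6. Proof of Theorem D

By Theorem A, only $n\le N\le2n-2$ can occur. Fix such an $N$, and put $m=N-n$ and $r=\lfloor N/2\rfloor$. Let
$$E_*=\begin{cases}\lambda^r&N\text{ even},\\ \lambda^r(1+\lambda)&N\text{ odd}.\end{cases}$$
Then $E_*=E_*^\sim$.

**Step 1: a datum with one multiple node and $\delta=N$.** Use the node $0$ with multiplicity $n$. If $N=n$, take $D=1$, $E=0$ and $\eta=0$.

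Suppose $N>n$, so that $2r\ge n$. Put
$$D=\bigl(1-(1-\tfrac1m)\lambda\bigr)^m,\qquad E=tE_*,\qquad\eta=E/D,$$
with $t>0$ so small that $|E|<|D|$ on $\mathbb T$. Both $D^\sim$ and $E^2$ are divisible by $\lambda^n$. Hence $(D,E)$ represents a solution of degree $N$.

Let $(D_1,E_1)$ represent any solution, of degree $N_1$. Since $r<n$, the polynomial $E_1$ vanishes to order exactly $r$ at $0$. Its symmetry then forces $N_1\ge2r$. This settles the case of even $N$.

Let $N=2r+1$, and suppose $N_1=2r$. Symmetry gives $E_1=c_1\lambda^r$ for a constant $c_1$. Since $r+2\le n$ and
$$\eta=t\lambda^r\bigl(1+m\lambda+O(\lambda^2)\bigr),$$
we obtain $D_1'(0)/D_1(0)=-m$. On the other hand, $\lambda^n$ divides $D_1^\sim$, so $\deg D_1\le2r-n=m-1$. As $D_1$ has no zeros in $\overline{\mathbb D}$, we have $|D_1'(0)/D_1(0)|\le m-1$. This is a contradiction, so $\delta=N$.

**Step 2: splitting the node.** Let $\mathcal P$ be the set of triples $(\sigma,E,G)$ such that:

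- $\sigma\in\mathbb D^n$;
- $\deg E\le N$ and $E=E^\sim$;
- $\deg G\le m$ and $G$ has no zeros in $\overline{\mathbb D}$.

This is an open subset of a real vector space. It is connected, since $G(t\lambda)$ deforms $G$ to a nonzero constant. Put $\chi_\sigma=\prod_{j=1}^n(\lambda-\sigma_j)$ and
$$D(\lambda)=G(\lambda)\exp\left(\int_{\mathbb T}\frac{\zeta+\lambda}{\zeta-\lambda}\,\log\Bigl(|\chi_\sigma(\zeta)|^2+\Bigl|\frac{E(\zeta)}{G(\zeta)}\Bigr|^2\Bigr)\frac{|d\zeta|}{4\pi}\right).$$
This is an outer function with $|D|^2=|\chi_\sigma G|^2+|E|^2$ on $\mathbb T$. By the Fejér–Riesz theorem, it is a polynomial of degree at most $N$, with no zeros in $\overline{\mathbb D}$.

Define the real-analytic map
$$\Psi(\sigma,E,G)=\bigl(\sigma,\ (E/D)\bmod\chi_\sigma\bigr)\in\mathbb D^n\times\mathbb C[\lambda]_{<n}.$$
We regard its value as a datum, with repeated nodes counted as multiple nodes. Since $\chi_\sigma$ divides $R$, the pair $(D,E)$ solves this datum. So $\delta\circ\Psi\le N$.

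For the pair in Step 1, $\lambda^n$ divides $R$. Thus $|D|^2-|E|^2$ is a positive trigonometric polynomial of degree at most $m$. Factoring it as $|G|^2$ shows that the datum of Step 1 is $\Psi(P_0)$ for some $P_0\in\mathcal P$.

We claim that $\delta\circ\Psi=N$ near $P_0$. Otherwise a sequence of data tending to $\Psi(P_0)$ would have solutions of one fixed degree less than $N$. Divisibility by $\chi_\sigma$ passes to limits. So (P3), (P1) and (P4) would give a solution of degree less than $N$ for $\Psi(P_0)$, contrary to Step 1.

Points with distinct $\sigma_j$ are dense in $\mathcal P$. Hence $\delta$ takes the value $N$ on $\mathcal D_n$.

**Step 3: nonempty interior when $3N+2\ge4n$.** This inequality says $N\le4m+2$. We show that $\Psi$ is a submersion somewhere.

As $t\to0$, the second component of $\Psi(0,tE,G)$, divided by $t$, converges locally in $C^1$ to $(E/G)\bmod\lambda^n$. It therefore suffices to show that this limit map is a submersion at $(E_*,1)$. Its differential is
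$$(\dot E,\dot G)\longmapsto(\dot E-E_*\dot G)\bmod\lambda^n.\tag{9}$$

Let $I=\{m+1,\dots,n-1\}$, which is invariant under $j\mapsto N-j$. Put
$$W=\{w\in\mathbb C^I:w_j=\bar w_{N-j}\}.$$
On coefficient vectors, define the real-linear map
$$T:\mathbb C^n\to W,\qquad (Tx)_j=\frac{x_j-\bar x_{N-j}}{2i}.$$
The polynomials $\dot E\bmod\lambda^n$ fill exactly $\ker T$. Moreover, $T(E_*\dot G)$ consists of the Fourier coefficients of $E_*\operatorname{Im}\dot G$ with indices in $I$. Here $\operatorname{Im}\dot G$ is an arbitrary real trigonometric polynomial of degree at most $m$.

It remains to show that these coefficient vectors fill $W$. We may check this after complexification. The inequality $N\le4m+2$ gives $|j-r|\le m$ for every $j\in I$. So we may multiply $E_*$ by $\lambda^{j-r}$, obtaining $\lambda^j$ for even $N$ and $\lambda^j+\lambda^{j+1}$ for odd $N$. Their coefficient vectors form a triangular basis of $\mathbb C^I$. Thus (9) is onto.

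Since $\Psi$ is real-analytic and $\mathcal P$ is connected, its submersion points form a dense open set. Choose one near $P_0$ with distinct $\sigma_j$. The image of a small neighbourhood is an open set of data on which $\delta=N$.

**Step 4: measure zero when $3N+2<4n$.** Pairs of order $N$ form a real vector space of dimension $3N+3$. Consider all $(D,E,\sigma,\eta)$ such that the pair has norm one and represents a solution for $(\sigma,\eta)\in\mathcal D_n$. This set is semialgebraic.

Its projection to the unit sphere of pairs has finite fibres, because a non-royal function has finitely many royal nodes. So the set has dimension at most $3N+2$, and so does its projection to $\mathcal D_n$ [7, §2.8]. That projection contains $\{\delta=N\}$, while $\mathcal D_n$ has dimension $4n$. ∎
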